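\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{Def}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\pmb{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\la}{\lambda}
\newcommand{\xn}{x_{\langle n\rangle}}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}
\title{{\sf A short proof of the restriction formula\\
for Schubert classes of\\ the Lagrangian Grassmannian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma(\la)$ be a torus-equivariant Schubert class of the Lagrangian
Grassmannian $LG_n$. A theorem of Ikeda identifies its restriction to each
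fixed point with a value of Ivanov's factorial Schur $Q$-function. We prove
this theorem by induction on the number of parts of $\la$. The Schubert
variety is swept out by a family of Schubert varieties of $LG_{n-1}$
parametrized by a projective space, so Lagrange interpolation gives a
recurrence for its class. Term by term, this recurrence is the expansion of
the Pfaffian defining the $Q$-function along its last column.
\end{abstract}

\section{Introduction}

Let $LG_n$ be the variety of Lagrangian subspaces of a complex symplectic
space of dimension $2n$, and let $T$ be a maximal torus of the symplectic
group. Strict partitions with parts at most $n$ index both the Schubert
classes $\sigma(\la)\in H_T^*(LG_n)$ and the $T$-fixed points $e(\mu)$.
The main theorem of Ikeda's paper \cite[Theorem 6.2]{Ik} computes the
restriction of every such class to every such point:
$$
\sigma(\la)|_\mu=Q_\la(x_\mu|\xn).
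$$
On the right is a specialization of the factorial $Q$-function of Ivanov
\cite{Iv}. Our purpose is to prove this formula (Theorem \ref{main})
directly from the definitions of its two sides.

Several proofs are known. Ikeda compares the equivariant Chevalley formula
with Ivanov's Pieri rule. He also needs a vanishing property, which he
derives from a generating series, a two-row expansion and a Schur-type
Pfaffian formula. Ikeda and Naruse \cite{IN2} prove a $K$-theoretic
extension by checking divided difference equations and vanishing conditions
that characterize the Schubert classes. Kreiman \cite{Kr} and Ikeda and
Naruse \cite{IN1} write the restriction as a sum over diagrams, using
Gr\"obner degenerations and reduced subwords respectively; a further
combinatorial argument connects that sum with $Q_\la$. Finally, Kazarian
\cite{Ka} and Anderson and Fulton \cite{AF1} push classes down a tower of
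projective bundles and obtain a Pfaffian of Chern classes, which is matched
with Ivanov's function in \cite[\S 11]{IMN}.

The proof given here involves one projective space and one column expansion.
It uses no Chevalley or Pieri rule, no characterization of the Schubert
classes, no localization theorem and no resolution of singularities. From
equivariant cohomology it takes only the functoriality of fundamental
classes, the self-intersection formula and the projective bundle formula.
Everything it needs about $Q$-functions is proved below.

The paper is arranged as follows. Section \ref{Pre} fixes notation. In
Section \ref{Lag} we sweep out a Schubert variety by smaller ones, and in
Section \ref{Equ} we read off a recurrence for its class. Section \ref{Fac}
contains the Pfaffian expansion. The two recurrences are compared in
Section \ref{Res}.

The ingredients have precedents. Our incidence variety is the first step of
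the construction of Kempf and Laksov \cite{KL}, whose isotropic version
underlies \cite{Ka,AF1}; these are the closest earlier proofs. The relation
between Gysin maps and interpolation is classical (see \cite{Pr,Tu}), and
recovering a class from the fixed fibres of a family is a familiar device
for Thom polynomials (see \cite{FR}). Lemma \ref{expand} is a one-step form
of the equivalence between the Pfaffian and Hall--Littlewood expressions for
$Q$-functions \cite{Ni,Iv}; Nakagawa and Naruse \cite{NN} study the latter
expressions as Gysin images. For orthogonal Grassmannians, Anderson and
Nigro \cite{AN} reach the ratio of Pfaffians by another route, the geometric
Satake correspondence. What we believe to be new is the induction itself:
the incidence variety is fibred over a fixed projective space, and its fixed
fibres are matched with the terms of the column expansion.

\section{Preliminaries}\label{Pre}

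For $n\geq 0$, let $\SP_n$ be the set of integer sequences
$\la=(\la_1,\ldots,\la_k)$ with $n\geq\la_1>\cdots>\la_k>0$, including the
empty sequence $\emptyset$. If $k\geq1$, we put
$$
\la^-=(\la_2,\ldots,\la_k)\in\SP_{n-1}.
$$
An element $\mu\in\SP_n$ is encoded by the subset
$I(\mu)=\{n+1-\mu_1,\,n+1-\mu_2,\ldots\}$ of $\{1,\ldots,n\}$, or
equivalently by the indicator sequence
$\delta=(\delta_1,\ldots,\delta_n)\in\{0,1\}^n$ of this subset.

For any sequence $z$, we write $z^{(i)}$ for $z$ with its $i$-th entry
removed. Accordingly, $\mu^{(i)}\in\SP_{n-1}$ denotes the partition whose
indicator sequence is $\delta^{(i)}$.

\section{Lagrangian Grassmannians and Schubert varieties}\label{Lag}

\subsection{Schubert varieties}

Let $V$ have a symplectic basis
$\e_1,\ldots,\e_n,\e_{\bar n},\ldots,\e_{\bar 1}$, in which $\e_j$ is paired
with $\e_{\bar j}$. Put $V_q=\langle\e_1,\ldots,\e_q\rangle$ for $q\leq n$.
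The group $GL(V_n)$ acts symplectically on $V=V_n\oplus V_n^*$, and hence on
the variety $LG_n$ of Lagrangian subspaces of $V$. We take $T$ to be its
diagonal torus. The fixed point $e(\mu)$ is the span of the $\e_j$ with
$j\in I(\mu)$ and the $\e_{\bar j}$ with $j\notin I(\mu)$. The Schubert
variety of $\la\in\SP_n$ is the irreducible variety
\begin{equation}\label{X}
X(\la)=\{L\in LG_n\mid \dim(L\cap V_{n+1-\la_r})\geq r
\ \mbox{ for } 1\leq r\leq k\}.
\end{equation}

A Lagrangian subspace containing $\e_i$ has the form $\C\e_i\oplus L'$, where
$L'$ is Lagrangian in $V'=\langle \e_j,\e_{\bar j}\mid j\neq i\rangle$.
Renumbering the indices $j\neq i$ in increasing order, we get a closed
embedding
$$
\iota_i:LG_{n-1}\longrightarrow LG_n,\qquad L'\mapsto \C\e_i\oplus L'.
$$
It is equivariant when $T$ acts on $LG_{n-1}$ by forgetting the $i$-th
diagonal entry. Its image contains $e(\mu)$ exactly when $i\in I(\mu)$, and
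then $e(\mu)=\iota_i(e(\mu^{(i)}))$.

\subsection{An incidence variety}\label{Inc}

Fix $\la\neq\emptyset$ in $\SP_n$, and put $p=n+1-\la_1$. Let $\PP$ be the
projective space of lines in $V_p$. For $i\leq p$, let $U_i\subset\PP$ be
the standard affine chart centred at $\ell_i=\C\e_i$, and put
$Y_i=\iota_i(X(\la^-))$. Consider the $T$-stable closed set
$$
Z=\{(\ell,L)\in\PP\times X(\la)\mid \ell\subset L\}
$$
with its reduced structure, and the projection $\pi:\PP\times LG_n\to LG_n$.

\begin{lem}\label{sweep}
{\rm (1)} For $i\leq p$, there is a $T$-equivariant automorphism of
$U_i\times LG_n$ over $U_i$ which is the identity on $\{\ell_i\}\times LG_n$
and carries $U_i\times Y_i$ onto $Z\cap(U_i\times LG_n)$.

{\rm (2)} $Z$ is irreducible, and $\pi$ maps it birationally onto $X(\la)$.
\end{lem}

\begin{pf}
(1) Let $L=\C\e_i\oplus L'$, and let $V'_\bullet$ be the standard flag of
$V'$. For $p\leq q\leq n$ we have
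$\dim(L\cap V_q)=1+\dim(L'\cap V'_{q-1})$. So the first condition in
(\ref{X}) holds automatically, and the others say that $L'\in X(\la^-)$.
Thus the fibre of $Z$ over $\ell_i$ is $Y_i$.

For $\ell\in U_i$, let $g_\ell\in GL(V_n)$ send $\e_i$ to the vector of
$\ell$ with $i$-th coordinate $1$, and fix $\e_j$ for $j\neq i$. It
preserves $V_q$ for $p\leq q\leq n$, hence it preserves $X(\la)$. The fibre
of $Z$ over $\ell$ is therefore $g_\ell Y_i$. Since $g_{\ell_i}=1$ and
$g_{t\ell}=tg_\ell t^{-1}$ for $t\in T$, the map
$(\ell,L)\mapsto(\ell,g_\ell L)$ has the required properties.

(2) By (1), $Z$ is covered by irreducible open sets, any two of which meet.
So it is irreducible. Its fibre over $L\in X(\la)$ is $\PP(L\cap V_p)$. This
is never empty, and it is a single point on the open set where
$\dim(L\cap V_p)=1$. That open set contains $e(\la)$. Hence $Z\to X(\la)$ is
surjective and generically one-to-one, which over $\C$ makes it birational.
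\end{pf}

\section{Equivariant cohomology}\label{Equ}

\subsection{Equivariant Schubert classes}

Cohomology has integer coefficients, and a weight of $T$ is identified with
its equivariant first Chern class. As in \cite{Ik}, the weight of $\e_j$ is
denoted by $-x_j$, so that $H_T^*(pt)=\Z[x]$ with $x=(x_1,\ldots,x_n)$. We
put $\sigma(\la)=[X(\la)]\in H_T^*(LG_n)$, and write $\alpha|_\mu\in\Z[x]$
for the restriction of a class $\alpha$ to $e(\mu)$.

We use three standard facts about smooth $T$-varieties (see \cite{AF2}).
\begin{itemize}
\item[(a)] Fundamental classes of $T$-stable subvarieties are compatible
with pull-back by equivariant open embeddings and by projections of products.
If a proper equivariant map $f$ sends $Z$ birationally onto $X$, then
$f_*[Z]=[X]$.
\item[(b)] Let $\iota:M\to N$ be an equivariant closed embedding of smooth
varieties, and $y\in N$ a fixed point. If $y\notin M$, then
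$(\iota_*\alpha)|_y=0$. If $y\in M$, then $(\iota_*\alpha)|_y$ is
$\alpha|_y$ times the product of the weights of $T_yN/T_yM$.
\item[(c)] Let $h=c_1^T(\mathcal{O}_\PP(1))$. Every class on
$\PP\times LG_n$ can be written as $\sum_{r=0}^{p-1}\pi^*(\alpha_r)h^r$ with
$\alpha_r\in H_T^*(LG_n)$, and its image under $\pi_*$ is $\alpha_{p-1}$.
\end{itemize}

\subsection{Recurrence relation}

\begin{prop}\label{rec}
Let $\la,\mu\in\SP_n$ with $\la\neq\emptyset$, and put $p=n+1-\la_1$ and
$I=I(\mu)$. Then
\begin{equation}\label{geo}
\sigma(\la)|_\mu=\sum_{i\in I,\ i\leq p}
2x_i\prod_{j=p+1}^n(x_i-x_j)
\prod_{j\in I\setminus\{i\}}\frac{x_i+x_j}{x_i-x_j}\cdot s_i,
\end{equation}
where $s_i$ is the polynomial $\sigma(\la^-)|_{\mu^{(i)}}$ for $LG_{n-1}$,
written in the variables $x^{(i)}$.
\end{prop}

\begin{pf}
Expand $[Z]$ as in (c), and put $F(u)=\sum_{r=0}^{p-1}\alpha_r|_\mu\,u^r$.
By Lemma \ref{sweep}\,(2), $\alpha_{p-1}=\pi_*[Z]=\sigma(\la)$. By Lemma
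\ref{sweep}\,(1) and (a), the restriction of $[Z]$ to
$\{\ell_i\}\times LG_n$ is $[Y_i]$. Since $h|_{\ell_i}=x_i$, this gives
$F(x_i)=[Y_i]|_\mu$ for $1\leq i\leq p$. Lagrange interpolation recovers the
coefficient of $u^{p-1}$ from these $p$ values:
\begin{equation}\label{lagrange}
\sigma(\la)|_\mu=\sum_{i=1}^p
\frac{[Y_i]|_\mu}{\prod_{j\leq p,\ j\neq i}(x_i-x_j)}.
\end{equation}

Now apply (b) to $[Y_i]=\iota_{i*}\sigma(\la^-)$. If $i\notin I$, then
$[Y_i]|_\mu=0$. If $i\in I$, write $e(\mu)=L=\C\e_i\oplus L'$. The tangent
spaces of $LG_n$ at $L$ and of $LG_{n-1}$ at $L'$ are $\mathrm{Sym}^2L^*$
and $\mathrm{Sym}^2(L')^*$. The weights of $L^*$ are $x_j$ for $j\in I$ and
$-x_j$ for $j\notin I$, and those of $(L')^*$ are the same with $x_i$
omitted. Hence
$$
[Y_i]|_\mu=2x_i\prod_{j\in I\setminus\{i\}}(x_i+x_j)
\prod_{j\notin I}(x_i-x_j)\cdot s_i .
$$
Insert this in (\ref{lagrange}), and multiply numerator and denominator by
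$\prod_{j>p}(x_i-x_j)$. The denominator becomes $\prod_{j\neq i}(x_i-x_j)$.
Cancelling $\prod_{j\notin I}(x_i-x_j)$ leaves (\ref{geo}).
\end{pf}

\section{The factorial Schur $Q$-functions}\label{Fac}

We use the same definition as \cite[Definition 5.1]{Ik}, which is Ivanov's
version of Nimmo's formula. Let $z=(z_1,\ldots,z_n)$ and $a_2,a_3,\ldots$ be
variables, let $a_1=0$, and write $(u|a)^m=(u-a_1)\cdots(u-a_m)$. Put
$$
D(z)=\prod_{1\leq i<j\leq n}\frac{z_i-z_j}{z_i+z_j}.
$$

\begin{Def}\label{defQ}
Let $\la$ be a strict partition with $k\leq n$ parts. Choose
$N\in\{n,n+1\}$ so that $N+k$ is even, and set $z_{n+1}=0$. Form the
$N\times N$ matrix $A=\bigl((z_i-z_j)/(z_i+z_j)\bigr)$, with zero diagonal,
and the $N\times k$ matrix $B=\bigl((z_i|a)^{\la_{k+1-j}}\bigr)$. Then
$$
\Pf_\la(z|a)=\Pf\begin{pmatrix}A&B\\-{}^t\!B&0\end{pmatrix},\qquad
Q_\la(z|a)=2^k\,\frac{\Pf_\la(z|a)}{D(z)}.
$$
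\end{Def}

Only the parameters $a_1,\ldots,a_{\la_1}$ occur in $Q_\la(z|a)$.

\begin{lem}\label{expand}
We have $Q_\emptyset(z|a)=1$, and for $\la\neq\emptyset$,
\begin{equation}\label{alg}
Q_\la(z|a)=\sum_{i=1}^n 2\,(z_i|a)^{\la_1}
\prod_{j\neq i}\frac{z_i+z_j}{z_i-z_j}\cdot Q_{\la^-}(z^{(i)}|a).
\end{equation}
Each $Q_\la(z|a)$ is a polynomial, symmetric in $z$.
\end{lem}

\begin{pf}
The first assertion is Schur's identity $\Pf(A)=D(z_1,\ldots,z_N)$ for even
$N$ \cite{Sc}, since appending a zero to $z$ does not change $D(z)$.

Let $\la\neq\emptyset$. The last column of the block matrix consists of the
entries $(z_i|a)^{\la_1}$ for $i\leq n$, followed by zeros, because $a_1=0$.
Deleting the $i$-th and last rows and columns leaves the block matrix for
$\la^-$ and $z^{(i)}$, as $(n-1)+(k-1)$ has the parity of $n+k$. Expansion
along the last column thus reads
$$
\Pf_\la(z|a)=\sum_{i=1}^n(-1)^{i-1}(z_i|a)^{\la_1}\,\Pf_{\la^-}(z^{(i)}|a).
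$$
This is (\ref{alg}), because
\begin{equation}\label{D}
(-1)^{i-1}\frac{D(z^{(i)})}{D(z)}=\prod_{j\neq i}\frac{z_i+z_j}{z_i-z_j}.
\end{equation}
By induction on $k$, the right side of (\ref{alg}) is symmetric, and its
product with $\prod_{i<j}(z_i-z_j)$ is a polynomial. That polynomial is
alternating, so it is divisible by $\prod_{i<j}(z_i-z_j)$.
\end{pf}

\textbf{Remark.} For completeness, we recall that Schur's identity follows
from the same expansion. Take variables $z_1,\ldots,z_m,u$ with $m$ odd. By
induction and (\ref{D}), the identity reduces to
$$
\sum_{i=1}^m\frac{z_i-u}{z_i+u}\prod_{j\neq i}\frac{z_i+z_j}{z_i-z_j}
=\prod_{i=1}^m\frac{z_i-u}{z_i+u}.
$$
The two sides have equal residues at their simple poles $u=-z_i$ and are
finite at $u=\infty$, so their difference does not depend on $u$. It takes
opposite values at $u=0$ and $u=\infty$, so it is zero.

\section{Restriction formula}\label{Res}

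For $\mu\in\SP_n$ with indicator sequence $\delta$, put
$$
x_\mu=(\delta_1x_1,\ldots,\delta_nx_n),\qquad
\xn=(0,x_n,x_{n-1},\ldots,x_1,0,0,\ldots).
$$

\begin{thm}[Ikeda]\label{main}
For all $\la,\mu\in\SP_n$, the following equality holds in
$\Z[x_1,\ldots,x_n]$:
$$
\sigma(\la)|_\mu=Q_\la(x_\mu|\xn).
$$
\end{thm}

\begin{pf}
We use induction on the number of parts of $\la$, for all $n$ at once. If
$\la=\emptyset$, both sides are $1$. Otherwise put $p=n+1-\la_1$ and
$I=I(\mu)$.

In (\ref{alg}), set the variables $z_j$ with $j\notin I$ equal to zero, one
at a time. Each step removes the $j$-th summand, since $(0|a)^{\la_1}=0$,
and replaces the factor $(z_i+z_j)/(z_i-z_j)$ by $1$ in the remaining
summands. Next set $z_i=x_i$ for $i\in I$, and $a=\xn$. Then
$(x_i|a)^{\la_1}=x_i\prod_{j>p}(x_i-x_j)$, which is zero for $i>p$. We obtain
\begin{equation}\label{spec}
Q_\la(x_\mu|\xn)=\sum_{i\in I,\ i\leq p}
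2x_i\prod_{j=p+1}^n(x_i-x_j)
\prod_{j\in I\setminus\{i\}}\frac{x_i+x_j}{x_i-x_j}\cdot q_i,
\end{equation}
where $q_i=Q_{\la^-}\bigl((x_\mu)^{(i)}\,\big|\,\xn\bigr)$.

In view of (\ref{geo}), it remains to see that $s_i=q_i$. The induction
hypothesis for $LG_{n-1}$, in the variables $x^{(i)}$, gives
$$
s_i=Q_{\la^-}\bigl((x_\mu)^{(i)}\,\big|\,
0,x_n,\ldots,\widehat{x_i},\ldots,x_1,0,\ldots\bigr).
$$
Since $i\leq p$, this parameter sequence and $\xn$ have the same first
$\la_1$ terms, namely $0,x_n,\ldots,x_{p+1}$. No later parameter occurs in
$Q_{\la^-}$. Hence $s_i=q_i$.
\end{pf}

For example, take $n=3$, $\la=(2,1)$ and $\mu=(3,2,1)$. Then $p=2$,
$s_1=2(x_2+x_3)$ and $s_2=2(x_1+x_3)$, and the common recurrence gives
\begin{align*}
\sigma(\la)|_\mu
&=\frac{2x_1(x_1+x_2)(x_1+x_3)}{x_1-x_2}\,s_1
 +\frac{2x_2(x_1+x_2)(x_2+x_3)}{x_2-x_1}\,s_2\\
&=4(x_1+x_2)(x_1+x_3)(x_2+x_3).
\end{align*}
This is the familiar class of the cone of symmetric $3\times3$ matrices of
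rank at most one.

\end{document}
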